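\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ques}{Question}

\title{Monochromatic clique tilings in graphs of given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burr, Erd\H{o}s and Spencer determined in 1975 how many disjoint triangles of one color can be found in every 2-edge-colored complete graph. Balogh, Freschi and Treglown posed the same problem for graphs with $n$ vertices and minimum degree $\delta$, solved it for $\delta\leq 5n/6$ and $\delta\geq 65n/66$, and proposed a formula for the remaining range.

We show that for all $\delta\geq 4n/5$ the answer is $\min\left\{\frac{\delta}{5},\frac{3\delta-2n}{4},\frac{5\delta-4n}{2}\right\}+o(n)$. In particular, the proposed formula fails for $6/7<\delta/n<10/11$. We also solve the problem exactly for cliques of any fixed size when $\delta/n$ is close to 1.
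\end{abstract}

\section{Introduction}

A colored graph is a graph whose edges are colored red and blue. We write $m\cdot H$ for the union of $m$ vertex-disjoint copies of $H$.

\begin{defi}
For integers $r\geq 3$ and $0\leq\delta<n$, let $t_r(n,\delta)$ be the largest $m$ such that every colored graph with $n$ vertices and minimum degree at least $\delta$ contains a monochromatic $m\cdot K_r$.
\end{defi}

The case $\delta=n-1$ is classical. Burr, Erd\H{o}s and Spencer \cite{BES} proved that $R(a\cdot K_3,b\cdot K_3)=3a+2b$ for $a\geq b\geq 1$ and $a\geq 2$. For larger cliques and large $m$ one has
\begin{equation}\label{burr}
R(m\cdot K_r,m\cdot K_r)=(2r-1)m+R(K_{r-1},K_{r-1})-2,
\end{equation}
see Burr \cite{Burr} and Buci\'c and Sudakov \cite{BS}. Recent work on more colors and on random host graphs can be found in \cite{ACFMPY,FMT,LTWY}.

The problem for general $\delta$ was posed by Balogh, Freschi and Treglown \cite{BFT}, who concentrated on triangles. Blowing up the coloring of $K_5$ without monochromatic triangles shows that the interesting range is $\delta\geq 4n/5$. They solved the problem at both ends of this range.

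\begin{theo}[\cite{BFT}]\label{previous}
\begin{enumerate}[label=(\roman*)]
\item If $4n/5\leq\delta\leq 5n/6$, then $t_3(n,\delta)=\lceil(5\delta-4n)/2\rceil$.
\item\label{oldhigh} If $\delta\geq 65n/66$, then $t_3(n,\delta)=\lfloor(\delta+1)/5\rfloor$.
\end{enumerate}
\end{theo}

They gave a third construction for intermediate $\delta$, and asked whether the best of their three constructions is always optimal. Up to rounding, this would mean that
\begin{equation}\label{guess}
t_3(n,\delta)=\min\left\{\frac{\delta}{5},\ \frac{4\delta-3n}{3},\ \frac{5\delta-4n}{2}\right\}.
\end{equation}

We determine $t_3(n,\delta)$ up to $o(n)$ for every $\delta$. The proof allows different targets in the two colors, and the result is most easily stated as a Ramsey number.

\begin{defi}
A graph is $s$-dense if every vertex has at most $s$ non-neighbors, where a vertex counts as a non-neighbor of itself.
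\end{defi}

Thus minimum degree at least $\delta$ is the same as being $(n-\delta)$-dense. The three-color Ramsey number $R(H_1,H_2,K_{1,s})$ is the least $n$ such that every colored $s$-dense graph on $n$ vertices contains a red $H_1$ or a blue $H_2$. When $H_1$ and $H_2$ are matchings, it was determined by Gy\'arf\'as and S\'ark\"ozy \cite{GS}. For real numbers $a\geq b\geq 0$ and $s\geq 0$, put
\[F(a,b,s)=\max\{3a+2b+s,\ 3a+b+2s,\ 2a+2b+3s,\ 2a+b+4s,\ a+b+5s\}\]
and $F(b,a,s)=F(a,b,s)$.

\begin{theo}\label{maintri}
For every $\epsilon>0$ there exists $n_0$ such that, for all positive integers $a,b,s$,
\[F(a,b,s)-1\leq R(a\cdot K_3,b\cdot K_3,K_{1,s})\leq(1+\epsilon)F(a,b,s)+n_0.\]
\end{theo}

We have $F(m,m,s)=\max\{5m+s,4m+3s,2m+5s\}$. Solving the equation $F(m,m,n-\delta)=n$ for $m$ gives the following.

\begin{cor}\label{cordeg}
Uniformly in $\delta$, as $n\to\infty$,
\[t_3(n,\delta)=o(n)+\begin{cases}
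(5\delta-4n)/2 & \text{for } 4n/5\leq\delta\leq 6n/7,\\
(3\delta-2n)/4 & \text{for } 6n/7\leq\delta\leq 10n/11,\\
\delta/5 & \text{for } 10n/11\leq\delta<n.
\end{cases}\]
\end{cor}

So the question from \cite{BFT} has a negative answer. The value in \eqref{guess} is too large by a linear term when $\delta/n$ is fixed in $(6/7,10/11)$, and it is asymptotically correct elsewhere.

Our second result is exact. It contains \eqref{burr} as the case $s=1$, and it extends Theorem \ref{previous}\ref{oldhigh} to all cliques, with an unspecified constant in place of $65/66$.

\begin{theo}\label{maincli}
Let $r\geq 3$ and $c=R(K_{r-1},K_{r-1})-1$. There exists $C=C(r)$ such that, for all positive integers $m,s$ with $m\geq Cs$,
\[R(m\cdot K_r,m\cdot K_r,K_{1,s})=(2r-1)m+cs-1.\]
Hence $t_r(n,\delta)=\left\lfloor\frac{n-c(n-\delta)+1}{2r-1}\right\rfloor$ whenever $\delta/n$ is close enough to $1$.
\end{theo}

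The proof of our second result starts from the approach of Balogh and Lamaison \cite{BL} to the Ramsey upper density of infinite factors. They use Ramsey's theorem to label vertices with the colors of large cliques, which turns a tiling problem into a matching-type problem between vertices with different labels. We use this idea directly in Theorem \ref{maincli}. In Theorem \ref{maintri} the host graph need not contain large cliques. There we reach a matching problem through labels obtained by linear programming duality, together with the bowtie argument of \cite{BES}, which also underlies the bound for triangles in \cite{BL}. Duality has been combined with the regularity lemma in other tiling problems, see for example \cite{MS}.

\section{Proof of Theorem \ref{maintri}}

In an $s$-dense graph, any $k$ vertices have at least $|W|-ks$ common neighbors in a given set $W$. Thus, if $|W|>ks$, every clique in $W$ with at most $k$ vertices extends to a $K_{k+1}$ in $W$. In particular, independent sets have size at most $s$ and triangle-free sets have size at most $2s$. We use these facts without further comment.

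\begin{defi}
Let $\mathcal E$ be a family of non-empty subsets of a finite set $V$. A cover of $\mathcal E$ is a function $x:V\to[0,\infty)$ with $x(e)\geq 1$ for all $e\in\mathcal E$, where $x(U)=\sum_{v\in U}x(v)$. A packing of $\mathcal E$ is a function $f:\mathcal E\to[0,\infty)$ with $\sum_{e\ni v}f(e)\leq 1$ for all $v\in V$. The weight of a cover or a packing is the sum of its values.
\end{defi}

By linear programming duality, a minimum cover $x$ and a maximum packing $f$ have the same weight. By complementary slackness,
\begin{equation}\label{slack}
x(e)=1\ \text{ if } f(e)>0,\qquad\quad |U|=\sum_{e\in\mathcal E}f(e)|e\cap U|\ \text{ if $x>0$ on $U$}.
\end{equation}
We will also use that the edge set of a graph has a minimum cover with values in $\{0,\frac12,1\}$, see \cite{NT}. We call such a cover half-integral.

The function $F$ is the maximum of eight linear forms: the five in its definition, and those obtained by exchanging $a$ and $b$. In each form, the coefficients are at least 1 and have sum at most 7. The main work lies in the following fractional statement, which has no error term.

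\begin{lemma}\label{fractional}
Let $G$ be a colored $s$-dense graph on $n$ vertices. If the maximum packings of its red triangles and of its blue triangles have weights $a$ and $b$, respectively, then $n\leq F(a,b,s)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{maintri}]
For the lower bound, assume $a\geq b$. Let $V_1$ be the larger of two red graphs: a clique on $2a-1$ vertices, and the join of a clique on $a-1$ vertices with an independent set of size $s$. Both are $s$-dense and have no matching with $a$ edges. Define a blue graph $V_2$ in the same way, with $b$ in place of $a$. Let $V_3,V_4,V_5$ be independent sets of size $s$. We consider two $s$-dense graphs.

\begin{itemize}
\item Substitute $V_1,\dots,V_5$ for the vertices of a colored $K_5$ without monochromatic triangles. Every red triangle has an edge in $V_1$, and every blue triangle has an edge in $V_2$. The number of vertices is
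\[\max\{2a,a+s\}+\max\{2b,b+s\}+3s-2.\]
\item Take a red clique $U$ on $3a-1$ vertices. Join $U$ to $V_2\cup V_3$ in blue, and join $V_2$ to $V_3$ in red. Every red triangle lies in $U$, and every blue triangle has an edge in $V_2$. The number of vertices is
\[3a+\max\{2b,b+s\}+s-2.\]
\end{itemize}
Neither graph contains a red $a\cdot K_3$ or a blue $b\cdot K_3$, and the larger one has $F(a,b,s)-2$ vertices.

For the upper bound, fix $0<\eta<1/22$ and put $\gamma=\eta^2/16$. Let $G$ be a colored $s$-dense graph on $n$ vertices with no red $a\cdot K_3$ and no blue $b\cdot K_3$. It suffices to show that $(1-22\eta)n\leq F(a,b,s)$ if $n$ is large in terms of $\eta$.

The two-color regularity lemma \cite{KS} gives disjoint sets $X_1,\dots,X_k$ of a common size $L$, covering all but at most $\gamma n$ vertices, such that $1/\gamma\leq k\leq M(\gamma)$ and all but at most $\gamma k^2$ pairs $(X_i,X_j)$ are $\gamma$-regular in both colors. Discard the indices that lie in more than $\eta k/4$ irregular pairs. There are at most $\eta k/2$ of them. Define a colored graph $J$ on the remaining indices, joining $i$ and $j$ if their pair is regular and has density at least $\eta$ in some color, and giving $ij$ such a color. Then $|V(J)|L\geq(1-\eta)n$.

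Suppose that $i$ lies in $h$ regular pairs that are non-edges of $J$. Each of them contains at least $(1-2\eta)L^2$ non-edges of $G$. So $h(1-2\eta)L^2\leq sL$, and hence $hL\leq s+2\eta n$. Counting also the irregular pairs and $i$ itself, we see that $J$ is $s'$-dense for $s'=(s+3\eta n)/L$.

Let $f$ be a maximum packing of the red triangles of $J$, of weight $a'$. For each red triangle $T$ of $J$ in turn, we select $\lfloor(1-\eta)f(T)L\rfloor$ red triangles of $G$ across the three corresponding sets, keeping all selected triangles disjoint. This can be done greedily. Indeed, each of the three sets always has at least $\eta L$ unused vertices. By regularity, some unused vertex of the first set has at least $(\eta-\gamma)\eta L\geq\gamma L$ unused red neighbors in each of the other two, and there is a red edge between these neighborhoods.

We obtain at least $(1-\eta)a'L-M(\gamma)^3\geq a'L-\eta n$ triangles, since $a'L\leq n/3$ and $n$ is large. Thus $a'L\leq a+\eta n$. Similarly, the maximum weight $b'$ of a packing of the blue triangles of $J$ satisfies $b'L\leq b+\eta n$. By Lemma \ref{fractional},
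\[(1-\eta)n\leq F(a'L,b'L,s'L)\leq F(a,b,s)+21\eta n.\qedhere\]
\end{proof}

To prove Lemma \ref{fractional}, we will label each vertex with its values in a cover of the red triangles and in a cover of the blue triangles. If a vertex has label $(0,0)$, then the red cover must cover every red edge in its red neighborhood, and likewise in blue. A few adjacent vertices of this kind therefore turn our problem into one about matchings.

\begin{defi}
Let $K$ be a clique in a colored graph $G$, and let $N$ be a set of common neighbors of $K$. We say that $K$ is an $(a,b)$-core for $N$ if the red triangles and the blue triangles of $G[K\cup N]$ have covers $x$ and $y$, of weights at most $a$ and $b$, respectively, that both vanish on $K$.
\end{defi}

We first treat cores with three vertices. The last step of the proof is a fractional version of the theorem of Gy\'arf\'as and S\'ark\"ozy \cite{GS}.

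\begin{lemma}\label{corethree}
If a triangle $K$ in a colored $s$-dense graph is an $(a,b)$-core for $N$, then
\[|N|\leq\max\{2a+2b,\ 2a+b+s,\ a+2b+s,\ a+b+2s\}\leq F(a,b,s)-3s.\]
\end{lemma}

\begin{proof}
The second inequality is immediate. For the first, let $x,y$ be the two covers. The triangle $K=k_0k_1k_2$ is not monochromatic, so by symmetry we may assume that $k_0k_1$ and $k_0k_2$ are red and $k_1k_2$ is blue.

If $x(w)\geq 1$ for some $w\in N$, we can delete $w$ and decrease $a$ by 1, which decreases the claimed bound by at least 1. The same applies to $y$. So we may assume that no $w\in N$ forms a monochromatic triangle with two vertices of $K$. Then every $w\in N$ sends a red edge to $k_1$ or $k_2$, and hence a blue edge to $k_0$.

Partition $N=N_1\cup N_2$ so that $N_i$ is joined to $k_i$ in red. Then $y$ covers all blue edges in $N$, and $x$ covers all red edges inside $N_1$ and inside $N_2$. These are the only covering properties that we will use, so we may replace $x$ and $y$ by half-integral functions. Let $O$, $X$ and $Y$ be the sets of vertices of $N$ at which $(x,y)$ equals $(0,0)$, $(\frac12,0)$ and $(0,\frac12)$, respectively. On the remaining set $H$ we have $x+y\geq 1$.

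If $O=\emptyset$, then $|N|\leq 2a+2b$. Otherwise take $z\in O$, say $z\in N_1$, and let $N'$ be its neighborhood in $N$. Then $|N|\leq|N'|+s$. Every neighbor of $z$ in $N_1$ lies in $H$, so $N'\setminus H\subseteq N_2$. Thus every edge inside $N'\setminus H$ is covered by $x$ or by $y$, which means that it has both ends in $X$ or both ends in $Y$. There are three cases.
\begin{itemize}
\item If $N'$ contains a vertex of $O$, then this vertex has no neighbor in $N'\setminus H$. Hence $|N'|\leq|H|+s\leq a+b+s$.
\item If $N'$ avoids $O$ and meets both $X$ and $Y$, then $|N'\cap X|\leq s$ and $|N'\cap Y|\leq s$. Hence $|N'|\leq x(N')+y(N')+\frac12|N'\cap(X\cup Y)|\leq a+b+s$.
\item Otherwise $N'\subseteq X\cup H$ or $N'\subseteq Y\cup H$. Then $|N'|\leq 2a+b$ or $|N'|\leq a+2b$, respectively.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{coretwo}
If an edge $uv$ in a colored $s$-dense graph $G$ is an $(a,b)$-core for $N$, then $|N|\leq F(a,b,s)-2s$.
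\end{lemma}

\begin{proof}
By symmetry, assume that $uv$ is red. A common red neighbor of $u$ and $v$ in $N$ has value at least 1 in the red cover, so as before we may assume that there is none. Let $N_1$ and $N_2$ be the red neighborhoods of $u$ and $v$ in $N$. They are disjoint. Call a pair of vertices crossing if one lies in $N_1$ and the other in $N_2$.

Let $\Gamma$ be the graph of non-crossing blue edges in $N$. Each of its edges forms a blue triangle with $u$ or $v$. Conversely, every blue triangle of $G[N\cup\{u,v\}]$ contains an edge of $\Gamma$. This is clear if the triangle contains $u$ or $v$, and otherwise it holds because three vertices cannot be pairwise crossing. So a function vanishing at $u$ and $v$ covers the blue triangles if and only if it covers $\Gamma$, and we may take the blue cover $y$ to be half-integral.

Let $\mathcal E$ consist of the sets $T\cap N$, where $T$ is a red triangle of $G[N\cup\{u,v\}]$. We may take the red cover $x$ to be a minimum cover of $\mathcal E$. Let $f$ be a maximum packing of $\mathcal E$.

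If some $z\in N$ has $x(z)=y(z)=0$, then $uvz$ is an $(a,b)$-core for the neighborhood of $z$ in $N$. This set has size at least $|N|-s$, so we are done by Lemma \ref{corethree}. If every vertex of $N$ has $x>0$ or $y=1$, then \eqref{slack} gives $|N|\leq 3a+b$, and we are done again.

In the remaining case, $x$ is positive on $A=\{z\in N:y(z)=0\}$, and some $w\in N$ has $x(w)=0$ and $y(w)=\frac12$. Let $\rho$ be the total $f$-weight of the triples contained in $A$. By \eqref{slack} we have $|A|\leq 2a+\rho$, and clearly $|N\setminus A|\leq 2b$. So it suffices to show that $\rho\leq s$.

Let $T\subseteq A$ be a triple with $f(T)>0$. Since $x(T)=1$ and $x$ is positive on $T$, each pair in $T$ has $x$-weight less than 1. A red edge inside $N_1$ or $N_2$ belongs to $\mathcal E$, so $T$ has at most one vertex in each of these sets. Hence there are two vertices $p,p'\in T$ such that neither $wp$ nor $wp'$ is crossing. If both pairs were edges, they would be red, as their $y$-weight is $\frac12$. Then $wpp'$ would be a red triangle of $x$-weight less than 1. Therefore $T$ contains one of the at most $s$ non-neighbors of $w$, and $\rho\leq s$ follows.
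\end{proof}

It remains to deal with the case in which no two vertices with label $(0,0)$ are adjacent. We need two more lemmas. The first is the bowtie argument from \cite{BES,BL}.

\begin{lemma}\label{bowtie}
If the vertices of a colored $K_6$ are partitioned into triples $T$ and $T'$, then there is a red triangle other than $T$ or a blue triangle other than $T'$.
\end{lemma}

\begin{proof}
A colored $K_6$ has at least two monochromatic triangles \cite{Goodman}, so we may assume that $T$ is red and $T'$ is blue. Five of the nine edges between them have the same color, say red. Two of these meet at a vertex of $T'$, and they form a red triangle with an edge of $T$.
\end{proof}

The second lemma finds such a $K_6$. It does not involve colors.

\begin{lemma}\label{split}
Let $P$ and $Q$ be vertex sets in an $s$-dense graph. Suppose that each contains a triangle, that $P\cap Q$ is independent, and that $|P|+|Q|>6s$. Then there are disjoint triples $T\subseteq P$ and $T'\subseteq Q$ whose union is a clique.
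\end{lemma}

\begin{proof}
Suppose not. We work inside $W=P\cup Q$. Since $|P\cap Q|\leq s$, we have $|W|>5s$, so every clique with at most six vertices lies in a $K_6$.

Say that a $K_6$ has type $P$ if it has at least four vertices in $P\setminus Q$, and type $Q$ if it has at least four vertices in $Q\setminus P$. Every $K_6$ has one of these types, since otherwise it could be split as in the statement. A $K_6$ of type $P$ has at most two vertices in $Q$, and vice versa. It follows that
\begin{equation}\label{nofive}
\text{no clique $S$ with $|S|\leq 6$ has both $|S\cap P|\geq 3$ and $|S\cap Q|\geq 3$.}
\end{equation}

Call a clique undecided if it lies in a $K_6$ of each type. Extending a triangle in $P$ and a triangle in $Q$ shows that the empty clique is undecided. Let $K$ be a maximal undecided clique. Then $|K\cap P|\leq 2$ and $|K\cap Q|\leq 2$, so $|K|\leq 4$.

If $w$ is a common neighbor of $K$, then $K\cup\{w\}$ lies in copies of $K_6$ of exactly one type. This partitions the common neighborhood of $K$ into two non-empty sets $N_P$ and $N_Q$. There is no edge between them, since such an edge together with $K$ would lie in a $K_6$. Choose $u\in N_P$ and $v\in N_Q$. Every vertex of $W$ now has a non-neighbor in $K\cup\{u,v\}$, so $|W|\leq(|K|+2)s$.

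Hence $|K|=4$, and $K$ has two vertices in $P\setminus Q$ and two in $Q\setminus P$. By the definition of the types, $N_P\subseteq P\setminus Q$ and $N_Q\subseteq Q\setminus P$.

Let $z\in P\cap Q$. Then $z$ has a non-neighbor $w\in K$, say with $w\in P\setminus Q$. If $w$ were its only non-neighbor in $K\cup\{u,v\}$, then the clique $(K\setminus\{w\})\cup\{z,u\}$ would contradict \eqref{nofive}. So every vertex of $P\cap Q$ has at least two non-neighbors in $K\cup\{u,v\}$. Counting the non-neighbors of these six vertices gives $|P|+|Q|=|W|+|P\cap Q|\leq 6s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fractional}]
Let $x$ and $f$ be a minimum cover and a maximum packing of the red triangles. Let $y$ and $g$ be the same for the blue triangles. Partition $V(G)$ into
\[Z=\{x=y=0\},\quad A=\{x>0=y\},\quad B=\{x=0<y\},\quad D=\{x,y>0\}.\]
An edge inside $Z$ is an $(a,b)$-core for its common neighborhood, which has size at least $n-2s$. So by Lemma \ref{coretwo} we may assume that $Z$ is independent.

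Let $A^-=\{v\in A:x(v)<\frac12\}$ and $A^+=A\setminus A^-$. Define $B^-$ and $B^+$ in the same way using $y$. Put $P=A^-\cup Z$ and $Q=B^-\cup Z$.

Suppose first that $G[Q]$ is triangle-free. Let $\beta$ be the total $g$-weight of the blue triangles contained in $B$. By \eqref{slack}, we have $|A|+|D|\leq 3a$ and $|B|\leq 2b+\beta$. A triangle $T\subseteq B$ with $g(T)>0$ satisfies $y(T)=1$, so it has at least two vertices in $B^-$.
\begin{itemize}
\item If $Z=\emptyset$, this gives $2\beta\leq|B^-|\leq 2s$.
\item If $z\in Z$, then every such $T$ contains a non-neighbor of $z$, because $G[Q]$ is triangle-free. As $Z$ is independent, $z$ has at most $s-|Z|$ non-neighbors in $B$.
\end{itemize}
In both cases $\beta+|Z|\leq s$, and so $n\leq 3a+2b+s$. Similarly, $n\leq 2a+3b+s$ if $G[P]$ is triangle-free.

Now suppose that both $P$ and $Q$ contain a triangle. Since $x<\frac12$ on $A^-$ and $x=0$ on $Q$, every red triangle in $P\cup Q$ avoids $Q$. Likewise, every blue triangle in $P\cup Q$ avoids $P$. By Lemma \ref{bowtie}, no $K_6$ splits into a triple in $P$ and a triple in $Q$. By Lemma \ref{split}, we conclude that $|P|+|Q|\leq 6s$.

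Let $T$ be a red triangle with $f(T)>0$, so that $x(T)=1$. If $T$ has two vertices in $A^+$, then $x$ vanishes on the third. Hence in all cases $2|T\cap A^+|+|T\cap(A^-\cup D)|\leq 4$. By \eqref{slack} and symmetry,
\[2|A^+|+|A^-|+|D|\leq 4a,\qquad 2|B^+|+|B^-|+|D|\leq 4b.\]
Adding these to $|A^-|+|B^-|+2|Z|=|P|+|Q|\leq 6s$ gives $2n\leq 4a+4b+6s$. Thus $n\leq 2a+2b+3s\leq F(a,b,s)$.
\end{proof}

\section{Proof of Theorem \ref{maincli}}

Fix $r\geq 3$ and put $\ell=r^3$. All constants in this section depend only on $r$. The following configuration plays the role of the complete bipartite components in \cite{BL}, whose two sides have opposite colors.

\begin{defi}
A blue link is a pair $(X,Y)$, where $X$ is a red clique of size $r\ell$, $Y$ is a blue clique of size $(r-1)\ell$, and $X$ is completely joined to $Y$ in blue. A red link is defined by exchanging the colors.
\end{defi}

A link has $(2r-1)\ell$ vertices, and it contains both a red and a blue $\ell\cdot K_r$. We will cover most of the graph by links and then use them to absorb leftover vertices. Absorption was also used for complete host graphs in \cite{BS}. Here no single link needs to be completely joined to the whole leftover set, so we first pass to a subset of bounded size.

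\begin{lemma}\label{absorb}
There is a constant $C_1$ with the following property. In a colored $s$-dense graph, every set $W$ with $|W|\geq cs+2r-2$ has a subset $W'$ with $|W'|\leq C_1$ such that, for every blue link $(X,Y)$ completely joined to $W'$, there is a set $S\subseteq W'$ satisfying one of the following:
\begin{itemize}
\item $|S|\in\{r-1,r\}$ and $X\cup Y\cup S$ contains a red $(\ell+1)\cdot K_r$.
\item $|S|=r-1$ and $X\cup Y\cup S$ contains a blue $(\ell+1)\cdot K_r$.
\end{itemize}
\end{lemma}

\begin{proof}
For every $D\subseteq W$ with $|D|\leq 2r-3$ we have $|W\setminus D|>cs$, so we can fix a clique $K(D)\subseteq W\setminus D$ of size $c+1$. Let $W_0=\emptyset$, and obtain $W_{i+1}$ from $W_i$ by adding all cliques $K(D)$ with $D\subseteq W_i$ and $|D|\leq 2r-3$. The size of $W'=W_{2r-2}$ is bounded in terms of $r$.

Any set $D$ of at most $2r-3$ vertices avoids one of the $2r-2$ layers $W_{i+1}\setminus W_i$, and then it avoids $K(D\cap W_i)$. So $W'$ still contains a $K_{c+1}$ after any $2r-3$ vertices are deleted.

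Now let $(X,Y)$ be as in the statement. Let $D_R$ be the set of vertices of $W'$ with at least $r^2$ red neighbors in $X$. Let $D_B$ be the set of vertices of $W'\setminus D_R$ with at least $r^2$ blue neighbors in $Y$.

If $|D_R|\geq r$, let $S$ consist of $r$ of its vertices. Extend them to disjoint red copies of $K_r$, using $r-1$ vertices of $X$ for each. The rest of $X$ splits into $\ell-r+1$ further red copies.

If $|D_B|\geq r-1$, let $S$ consist of $r-1$ of its vertices. Extend them to disjoint blue copies of $K_r$, using $r-2$ vertices of $Y$ and one vertex of $X$ for each. The rest of $Y$ splits into $\ell-r+2$ sets of size $r-1$, and each extends to a blue $K_r$ with a new vertex of $X$.

Otherwise $|D_R\cup D_B|\leq 2r-3$. Then $W'\setminus(D_R\cup D_B)$ contains a $K_{c+1}$, and hence a monochromatic clique $S$ of size $r-1$. Since $|X|$ and $|Y|$ exceed $(r-1)r^2$, the vertices of $S$ have a common blue neighbor in $X$ and a common red neighbor in $Y$. If $S$ is red, we get a red $K_r$ disjoint from $X$. If $S$ is blue, we get a blue $K_r$ that avoids $Y$ and uses only one vertex of $X$. In both cases, the rest of the link contains $\ell$ more disjoint copies of that color.
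\end{proof}

\begin{proof}[Proof of Theorem \ref{maincli}]
For the lower bound we modify the usual construction for \eqref{burr}. Take a red clique $X$ of size $rm-1$ and a blue clique $Y$ of size $(r-1)m-1$. Take a colored $K_c$ with no monochromatic $K_{r-1}$, and let $Z$ be obtained by replacing each of its vertices by an independent set of size $s$. Join $X$ to $Y\cup Z$ in blue, and join $Y$ to $Z$ in red. This graph is $s$-dense and has $(2r-1)m+cs-2$ vertices. Every red $K_r$ lies in $X$, and every blue $K_r$ has at least $r-1$ vertices in $Y$. So there is no monochromatic $m\cdot K_r$.

For the upper bound, suppose that $G$ is a colored $s$-dense graph on $n=(2r-1)m+cs-1$ vertices with no monochromatic $m\cdot K_r$. Take a maximal family $\mathcal L$ of disjoint links of either color. Put $t=\ell|\mathcal L|$, and let $W$ be the set of uncovered vertices. The links contain a $t\cdot K_r$ in each color, and
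\begin{equation}\label{left}
|W|=n-(2r-1)t\geq(2r-1)(m-t).
\end{equation}

We first show that $W$ is small. Let $q$ be a multiple of $r$ such that every colored $K_{q,q}$ contains a monochromatic $K_{r\ell,r\ell}$. Take a maximal family of disjoint monochromatic copies of $K_q$ in $W$. It misses at most $R(K_q,K_q)s$ vertices of $W$. A red member and a blue member cannot be completely joined, since they would contain a link. Hence, if there is a blue member, then there are at most $qs$ red members.

It follows that members of a single color cover all but at most $C_2s$ vertices of $W$, where $C_2=R(K_q,K_q)+q^2$. Splitting them into copies of $K_r$, we get $t+(|W|-C_2s)/r<m$. Together with \eqref{left}, this gives
\[\frac{|W|-C_2s}{r}<\frac{|W|}{2r-1},\]
so $|W|\leq 3C_2s$. By \eqref{left} again, $t\geq m-C_2s\geq(C-C_2)s$. By symmetry, we may assume that at least half of the links are blue. If $C$ is large enough, there are then more than $(C_1+3C_2)s$ blue links.

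As long as $|W|\geq cs+2r-2$, we repeat the following step. Take $W'\subseteq W$ from Lemma \ref{absorb}. Choose a blue link that has not been used in an earlier step and is completely joined to $W'$. Such a link exists, because at most $3C_2s$ links have been used and at most $C_1s$ contain a non-neighbor of a vertex of $W'$. Remove the set $S$ given by the lemma from $W$, and attach it to this link.

Each step either gains a red $K_r$ and removes at most $r$ vertices, or gains a blue $K_r$ and removes $r-1$ vertices. The copies of the other color in the link are unaffected. Suppose that the process ends after $i$ steps of the first kind and $j$ of the second. Then $t+i\leq m-1$ and $t+j\leq m-1$, so
\begin{align*}
n&\leq(2r-1)t+ri+(r-1)j+cs+2r-3\\
&=r(t+i)+(r-1)(t+j)+cs+2r-3\\
&\leq(2r-1)(m-1)+cs+2r-3=n-1,
\end{align*}
a contradiction.
\end{proof}

\section{Open problems}

The upper bound in Theorem \ref{maintri} is only asymptotic, and its error term comes entirely from the passage from packings to disjoint triangles. The lower bound is exact for $s=1$ by \cite{BES}, and for $a=b$ in the ranges covered by Theorem \ref{previous}.

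\begin{ques}
Is it true that $R(a\cdot K_3,b\cdot K_3,K_{1,s})=F(a,b,s)-1$ for all positive integers $a,b,s$?
\end{ques}

For $r\geq 4$, Theorem \ref{maincli} determines $t_r(n,\delta)$ only when $\delta/n$ is close to 1. A formula for all $\delta$ would involve classical Ramsey numbers, but it might still have the shape found in Corollary \ref{cordeg}.

\begin{ques}
For every $r\geq 4$, is there a piecewise linear function $\tau_r$ such that $t_r(n,\delta)=\tau_r(\delta/n)n+o(n)$?
\end{ques}

\end{document}
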